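# Identifiability of deep polynomial networks in bounded activation degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a fixed power, the activation degree from which on a deep polynomial neural network is identifiable. An elementary dimension count assigns to each architecture a number $\rho$, below which the neurons of some layer are always linearly dependent. We prove that every degree $r\ge(\rho+1)^{20}$ gives finite identifiability, and generic uniqueness of the weights if there are at least two outputs. If no layer is more than $\kappa$ times as wide as the previous one, then $r\ge 26\kappa^2$ suffices, and this is optimal up to the constant. Neither bound depends on the depth or on the size of the widths. Earlier criteria require, for a fixed degree and input dimension, that all widths are bounded.

## 1. Introduction

Polynomial neural networks alternate linear maps with coordinatewise powers. The functions of a fixed architecture fill a dense subset of an algebraic variety, its *neurovariety*. Kileel, Trager and Bruna [KTB] proposed the dimension of this variety as a measure of expressive power. With one hidden layer and one output, it is a secant variety of a Veronese variety, and the Alexander–Hirschowitz theorem gives its dimension. Deep networks are much less understood.

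Fix *widths* $\mathbf d=(d_0,\dots,d_L)$, all at least $2$, a number $q\ge1$ of outputs and an *activation degree* $r\ge2$. The weights are matrices $W_\ell\in\mathbb C^{d_\ell\times d_{\ell-1}}$ for $1\le\ell\le L$, and $A\in\mathbb C^{q\times d_L}$. The neurons are the forms
$$f_{0,i}=x_i,\qquad f_{\ell,i}=h_{\ell,i}^{\,r},\qquad\text{where } h_{\ell,i}=\sum_j (W_\ell)_{ij}f_{\ell-1,j}.$$
The network computes $\Psi_q(W,A)=Af_L$, where $f_L$ is the column of the $f_{L,i}$.

Two operations do not change this function. One may permute the neurons of a hidden layer. One may also multiply the incoming weights of a neuron by $\lambda\ne0$ and its outgoing weights by $\lambda^{-r}$. Weights related by these operations are *equivalent*. The network is *finitely identifiable* if the fiber of $\Psi_q$ through a general point consists of finitely many equivalence classes, and *identifiable* if it consists of one.

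**Question 1.1.** Given the widths, how large must the activation degree be for the network to be (finitely) identifiable?

Let $\tau(\mathbf d,q)$ be the least $r_0\geq 2$ such that the network is finitely identifiable for all $r\ge r_0$. This is the *activation threshold* for identifiability, cf. [FRWY], [UBDC].

### 1.1. Overview of contributions

The neurons of layer $\ell$ are forms of degree $r^{\ell-j}$ in the neurons of any earlier layer $j$. Accordingly, let $\rho(\mathbf d)$ be the least integer $\rho\ge2$ with
$$d_\ell\le\binom{d_j-1+\rho^{\ell-j}}{d_j-1}\qquad\text{for all }0\le j<\ell\le L. \tag{1}$$
We show that this count governs the threshold of every architecture (Theorem 3.5):
$$\rho(\mathbf d)\ \le\ \tau(\mathbf d,q)\ \le\ (\rho(\mathbf d)+1)^{20}.$$

If $d_\ell\le\kappa d_{\ell-1}$ for all $\ell$ and an integer $\kappa\ge2$, then $\tau\le26\kappa^2$ (Theorem 4.2). Some such architectures have $\tau\ge\kappa^2$.

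For each fixed $r\ge121$, we also give networks of every depth whose neurovariety has the expected dimension, and for which this dimension is a constant fraction of the ambient dimension (Theorem 4.4). In all three results, the network is identifiable as soon as $q\ge2$.

For example, the widths $(2,4,8,\dots,2^{L+1})$ are covered for all $r\ge104$ and all $L$. The earlier criteria need $r\ge 2^{L+1}-1$.

#### 1.1.1. Techniques

The proof has three parts. First, we make all output weights but one very small. To leading order, every variation of the earlier layers is then divisible by one fixed power $h^{r-1}$. This removes the dependence on the depth.

Second, we add the neurons of the last layer one by one. If this fails, then a small space of polynomials contains a multiple of $h^{r-1}$ for every available $h$. Lemma 2.6 shows that such a space is in fact large, in terms of a Hilbert function of the previous layer.

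Third, we bound this Hilbert function by degenerating the earlier layers to spaces of monomials. Here we use Kronecker's substitution, and baby steps and giant steps as in [PS].

### 1.2. Related work

The existence of activation thresholds was conjectured in [KTB]. Finkel, Rodriguez, Wu and Yahl [FRWY] proved it, with a bound quadratic in the widths. In these two papers, a neurovariety which fills its ambient space also counts as having the expected dimension. Our upper bounds apply to that notion, too.

The closest result is due to Usevich, Borsoi, Dérand and Clausel [UBDC]. Their localization theorem gives finite identifiability whenever the shallow networks with widths $(\min_{j<\ell}d_j,\,d_\ell,\,d_{\ell+1})$ are finitely identifiable, where $d_{L+1}=q$. It settles non-increasing widths and yields $\tau\le2\max_\ell d_\ell-1$. Massarenti and Mella [MM] gave another proof of this linear bound. Under the same bound, they proved identifiability for $q\ge2$.

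These criteria force $d_\ell\le\binom{d_0-1+r}{r}$ in every layer. In effect, they use only the room that a single layer provides, whereas (1) accounts for the room created by depth. Our constants are not optimized, and for shallow networks or small $r$, the bounds of [UBDC] remain stronger.

The paper [DR] studies filling and defective architectures. The papers [KMMM] and [CH] treat generic polynomial activations of large degree.

## 2. Preliminaries

**Notation.** "General" refers to the Zariski topology. We write $F_\ell=F_\ell(W)$ for the span of the neurons of layer $\ell$, and $R_D$ for the space of polynomials in $\mathbb C[x]$ of degree at most $D$. If $d_0=2$, we set $(x_1,x_2)=(x,1)$, so that $F_\ell\subseteq R_{r^\ell}$. For a space $E$ of polynomials, $E^j$ is the span of all products of $j$ elements of $E$.

### 2.1. Identifiability and dimension

The rescalings form a torus $\mathbb G$ of dimension $d_1+\dots+d_L$. By induction over the layers, it acts freely wherever no $W_\ell$ has a zero row. Hence the image of $\Psi_q$ has dimension at most
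$$e(\mathbf d,q)=\sum_{\ell=1}^L d_\ell(d_{\ell-1}-1)+q\,d_L .$$
This bound is also valid if some widths equal $1$.

**Lemma 2.1.** *Suppose that the image of $\Psi_q$ has dimension $e(\mathbf d,q)$. Let $U$ be a $\mathbb G$-invariant dense open set of weights. Then the fiber through a general point is contained in $U$.*

*Proof.* Let $Z$ be an irreducible component of the complement of $U$. It is $\mathbb G$-invariant. If a row of some $W_\ell$ vanishes on $Z$, then $\Psi_q(Z)$ is computed by a network with one neuron less, which has a smaller value of $e$. Otherwise, $\mathbb G$ acts freely at a general point of $Z$, and $\dim\Psi_q(Z)\le\dim Z-\dim\mathbb G$. In both cases, $\dim\Psi_q(Z)<e(\mathbf d,q)$. ∎

Taking for $U$ the weights without zero entries, one recovers the following equivalences, see also [UBDC, Proposition 10]. The network is finitely identifiable if and only if the image has dimension $e(\mathbf d,q)$. This holds if and only if, at a general point, $\ker d\Psi_q$ is the tangent space to the $\mathbb G$-orbit. With $W_{L+1}=A$, that tangent space consists of the vectors
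$$\delta(W_\ell)_{ij}=(\xi_{\ell,i}-r\,\xi_{\ell-1,j})(W_\ell)_{ij},\qquad\text{where }\xi_0=0,\ \xi_{L+1}=0. \tag{2}$$

**Lemma 2.2.**

1. *If the network is finitely identifiable, then $\dim F_\ell=d_\ell$ for all $\ell$ and general $W$. In particular, $r\ge\rho(\mathbf d)$.*
2. *Finite identifiability for $q=1$ implies finite identifiability for all $q$.*

*Proof.* (1) Adding a linear relation among the neurons of layer $\ell$ to a row of $W_{\ell+1}$ gives a kernel vector which changes only $W_{\ell+1}$. A vector of the form (2) with this property is zero. Indeed, going forward gives $\xi_1=\dots=\xi_\ell=0$, and going backward gives $\xi_L=\dots=\xi_{\ell+1}=0$. So there is no relation. Since $F_\ell\subseteq F_j^{\,r^{\ell-j}}$, the inequalities (1) hold with $r$ in place of $\rho$.

(2) Take a kernel vector of $d\Psi_q$ and consider the first output. After subtracting a vector of the form (2), we have $\delta W=0$. Then $\delta A\cdot f_L=0$, so $\delta A=0$ by the first part. ∎

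### 2.2. Reduction to two inputs

**Lemma 2.3.** *Let*
$$\mathbf d'=(2,3,\dots,d_0-1,\underbrace{d_0,\dots,d_0}_{N},d_0,d_1,\dots,d_L).$$
*If $\mathbf d'$ is (finitely) identifiable for given $r$ and $q$, then so is $\mathbf d$. For large $N$, we have $\rho(\mathbf d')=\rho(\mathbf d)$.*

*Proof.* Let $w$ be general weights for $\mathbf d$, and let $V$ be general weights for the added layers. If $w'$ computes the same function as $w$, then $(V,w')$ lies in the fiber through $(V,w)$. In each matrix of $V$, the rows are nonzero and pairwise non-proportional. By induction over the layers, an equivalence which fixes $V$ is therefore trivial up to and including the original input layer. So inequivalent weights $w'$ give inequivalent weights $(V,w')$. This proves the first claim.

Clearly $\rho(\mathbf d')\ge\rho:=\rho(\mathbf d)$. We check (1) for an added layer of width $m$ and a layer $k$ steps later. The binomial coefficient in (1) is at least $m-1+2^k\ge m+k$. This settles all later layers up to the original input.

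For the layers after that, there are two cases. If $m=d_0$, the inequality follows from the one for the original input layer. If $m<d_0$, then $k\ge N$, and it suffices to take $2^N\ge\max_\ell d_\ell$. ∎

### 2.3. Reachable spaces

In this subsection, $d_0=2$.

**Definition 2.4.** A subspace $E\subseteq R_{r^\ell}$ is *$\ell$-reachable* if there is a sequence of weights $W^{(\nu)}$ such that every element of $E$ is a limit of elements of $F_\ell(W^{(\nu)})$.

A finite set $\Delta\subseteq\mathbb N_0^s$ is a *down-set* if $\alpha\in\Delta$ and $0\le\alpha'\le\alpha$ imply $\alpha'\in\Delta$. The next lemma is the finite difference argument familiar from approximation theory, cf. [P].

**Lemma 2.5.** *Let $E$ be $(\ell-1)$-reachable, and let $1,f_1,\dots,f_s,g_1,\dots,g_m\in E$. Let $\Delta\subseteq\mathbb N_0^s$ be a down-set with $|\alpha|\le r$ for all $\alpha\in\Delta$. If $|\Delta|+m\le d_\ell$, then the span of $g_1^r,\dots,g_m^r$ and of the $f^\alpha$ with $\alpha\in\Delta$ is $\ell$-reachable.*

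*Proof.* The $r$-th powers of any $d_\ell$ elements of $E$ span an $\ell$-reachable space. Apply this to the $g_i$ and to the elements $1+\varepsilon\,\alpha\cdot f$ with $\alpha\in\Delta$. For $\alpha\in\Delta$, we have
$$\lim_{\varepsilon\to0}\ \varepsilon^{-|\alpha|}\sum_{\alpha'\le\alpha}(-1)^{|\alpha-\alpha'|}\binom{\alpha}{\alpha'}(1+\varepsilon\,\alpha'\cdot f)^r=\frac{r!}{(r-|\alpha|)!}\,f^\alpha .$$
A diagonal sequence of weights gives the claim. ∎

In particular, $\langle1,x^{r^\ell}\rangle$ is always $\ell$-reachable. We call $x^{r^\ell}$ the *top monomial* of layer $\ell$.

### 2.4. Spaces containing multiples of many powers

For a finite-dimensional space $E\subseteq\mathbb C[x]$ and $0\neq h\in E$, let $H_j(h)$ be the dimension of the image of $E^j$ in $\mathbb C[x]/(h)$. Put
$$\mu(E,h)=\sum_{j=0}^{r-1}H_j(h).$$

The following lemma is related to the rank bounds of D'Angelo and Lebl [DL] and of Al Helal and Lebl [AL] for multiples of a power of a Hermitian form. Their setting corresponds to a space of linear forms, whereas the elements of our space $E$ are algebraically dependent.

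**Lemma 2.6.** *Let $1\in E$, and let $h_0\in E$ be nonconstant. Let $T\subseteq\mathbb C[x]$ be a finite-dimensional space which contains a nonzero multiple of $h^{r-1}$ for every nonzero $h\in E$. Then $\dim T\ge\mu(E,h_0)$.*

*Proof.* Choose a basis $f_0=1,f_1,\dots,f_s$ of $E$ and put $h_a=\sum a_if_i$. Let $N$ bound the degrees in $T$ and in $E^{r-1}$. The linear map
$$T\oplus R_N\to\mathbb C[x],\qquad(p,u)\mapsto p-h_a^{r-1}u$$
has a kernel for every $a\ne0$, hence also over the field $\mathbb C(a)$. Clearing denominators, we obtain a nonzero $P\in\mathbb C[a]\otimes T$ of the form
$$P=h_a^nS,\qquad n\ge r-1,\quad S\in\mathbb C[a,x],\quad h_a\nmid S .$$
The polynomial $h_a$ is monic and linear in $a_0$, so it is irreducible. By Gauss's lemma, it is coprime to $S$ in $\mathbb C(a)[x]$.

Now fix a general $a$. Then $S$ is a unit modulo $h_a$. Moreover, $H_j(h_a)\ge H_j(h_0)$ for $j\le r-1$. Indeed, $H_j(h)+N+1$ is the rank of the map $(p,u)\mapsto p-hu$ on $E^j\oplus R_N$, and rank is lower semicontinuous.

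For $|\alpha|=j\le r-1$, the derivative $\partial_a^\alpha P$, evaluated at $a$, lies in $T$ and satisfies
$$\partial_a^\alpha P\equiv\frac{n!}{(n-j)!}\,S f^\alpha h_a^{n-j}\pmod{h_a^{n-j+1}} .$$
Put $T_i=T\cap(h_a^i)$. Division by $h_a^{n-j}$ embeds $T_{n-j}/T_{n-j+1}$ into $\mathbb C[x]/(h_a)$, and the image contains the image of $S\cdot E^j$. This quotient thus has dimension at least $H_j(h_0)$. Summing over $j$ gives the claim. ∎

## 3. Polynomial network identifiability

We first reduce identifiability to a condition that can be checked for each layer separately. Different layers may use different degenerations.

**Definition 3.1.** Let $d_0=2$, $1\le\ell\le L$ and $D=r^{\ell-1}$. Layer $\ell$ is *good* if one of the following holds.

- (a) $r\ge2d_\ell-1$.
- (b) $r\ge8$, and there are a space $E$ with $1\in E\subseteq R_{D/2}$ and a nonconstant $h_0\in E$ such that $E+\langle x^D\rangle$ is $(\ell-1)$-reachable and $\mu(E,h_0)\ge d_\ell d_{\ell-1}$.

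**Proposition 3.2.** *Let $d_0=2$, and suppose that all layers are good. Then each truncation $(d_0,\dots,d_\ell)$ is finitely identifiable for all $q$. Moreover, for general weights, $\ell\geq1$, $D=r^{\ell-1}$ and all $i\ne j$, the following sum is direct:*
$$h_{\ell,i}^{r-1}R_D+h_{\ell,j}^{r-1}R_D+\sum_{k\ne i,j}h_{\ell,k}^{r-1}F_{\ell-1}. \tag{3}$$

*Proof.* We use induction on $\ell$. The case $\ell=0$ is trivial. Let $\ell\ge1$ and $s=d_\ell$. By induction and Lemma 2.2, $\dim F_{\ell-1}=d_{\ell-1}$ for general weights.

*Step 1: Directness in a limit.* In case (a), put $E=\langle1\rangle$. Take a sequence of weights which reaches $E+\langle x^D\rangle$. After a small perturbation, all spaces $F_{\ell-1}(W^{(\nu)})$ have dimension $d_{\ell-1}$. A subsequence converges in the Grassmannian to a space $F$ with $E+\langle x^D\rangle\subseteq F\subseteq R_D$. We will find nonzero $h_1,\dots,h_s\in F$ such that
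$$h_1^{r-1}R_D+h_2^{r-1}R_D+\sum_{k\ge3}h_k^{r-1}F \tag{4}$$
is direct. Put $y=x^D$. The ring $\mathbb C[x]$ is free over $\mathbb C[y]$ with basis $1,x,\dots,x^{D-1}$. The coordinates of an element of $R_D$ in this basis have degree at most $1$ in $y$.

In case (a), take $h_k=y-c_k$ with distinct $c_k$. Since $2s\le r+1$, the $2s$ polynomials $(y-c_k)^r$ and $(y-c_k)^{r-1}$ are linearly independent. This is the dual statement to Hermite interpolation. Comparing coordinates, we see that even $\sum_kh_k^{r-1}R_D$ is direct.

In case (b), take $h_1=y$ and $h_2=y+1$. If $v,v'\in\mathbb C[y]$ have degree at most $1$ and are not both zero, then $y^{r-1}v+(y+1)^{r-1}v'$ has degree at least $r-3$ in $y$. This is clear for $v'=0$. Otherwise, consider the coefficients of $y^{r-2}$ and $y^{r-3}$. They depend only on $v'$, through a linear map with determinant
$$\binom{r-1}2^2-(r-1)\binom{r-1}3=\frac{r(r-1)^2(r-2)}{12}\ne0 .$$
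So the first two summands of (4) form a direct sum, and its nonzero elements have degree at least $(r-3)D$ in $x$.

We choose $h_3,\dots,h_s\in E$ successively. The space $T=\sum_{3\le k<i}h_k^{r-1}F$ has dimension less than $d_\ell d_{\ell-1}$. By Lemma 2.6, there is a nonzero $h_i\in E$ with $T\cap(h_i^{r-1})=0$. Thus $\sum_{k\ge3}h_k^{r-1}F$ is direct. Its elements have degree at most $(r+1)D/2$, which is less than $(r-3)D$ because $r\ge8$. Hence (4) is direct.

*Step 2: Directness for general weights.* Directness of (4) is an open condition on $(F,h_1,\dots,h_s)$. So it holds with $F_{\ell-1}(W^{(\nu)})$ in place of $F$, for large $\nu$ and suitable $h_k$. In terms of the weights, it is the injectivity of a linear map on $R_D^2\oplus(\mathbb C^{d_{\ell-1}})^{s-2}$ with polynomial entries. It therefore holds for general weights. By symmetry, (3) is direct for all $i\ne j$.

*Step 3: The rank.* Fix general $W_1,\dots,W_\ell$, and take one output with weights $(1,\varepsilon,\dots,\varepsilon)$. Write $h_k=h_{\ell,k}$ and $e_\ell=e((d_0,\dots,d_\ell),1)$.

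Varying $W_1,\dots,W_{\ell-1}$ and the first row of $W_\ell$ gives the tangent vectors $rh_1^{r-1}\delta h_1+O(\varepsilon)$. By induction, $\delta h_1$ ranges over a subspace of $R_D$ of dimension $e_{\ell-1}$. For $\varepsilon\ne0$, varying the $k$-th row of $W_\ell$ gives all of $h_k^{r-1}F_{\ell-1}$. By (3), the differential has rank at least
$$e_{\ell-1}+(d_\ell-1)d_{\ell-1}=e_\ell$$
for small $\varepsilon\ne0$. This is finite identifiability for $q=1$. Lemma 2.2 extends it to all $q$. ∎

To pass from finitely many classes to one, we use that two general points of the same fiber give the same tangent space. This principle is well known for tensor decompositions, see [CO].

**Proposition 3.3.** *Let $d_0=2$ and $q\ge2$. If all layers are good, then the network is identifiable.*

*Proof.* We use induction on $L$, the case $L=0$ being trivial. Call weights *regular* if they have the following properties:

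- No entry is zero, and the neurons of each layer are linearly independent.
- The sums (3) are direct.
- The differentials of $\Psi_q$ and of each single output have maximal rank.
- The computed function is a smooth point of the neurovariety.

By Proposition 3.2, the regular weights form a $\mathbb G$-invariant dense open set. By Lemma 2.1, a general fiber consists of regular weights. At all points of such a fiber, the differential has the same image.

*Step 1: The function determines $F_L$.* Let $T$ be the image of $d\Psi_q$ at a regular point. We claim that
$$F_L=\{g\mid(g,0,\dots,0)\in T\}.$$
Varying the first row of $A$ gives one inclusion. Conversely, suppose that a variation of the weights does not change the second output. After subtracting a vector of the form (2), it has $\delta W=0$. So it changes the first output by an element of $F_L$.

*Step 2: $F_L$ determines the last neurons.* Let $W$ be general, and let $F_L(W')=F_L(W)$. Put $s=d_L$ and $D=r^{L-1}$. Consider the network with $s$ outputs and a general output matrix $B\in\mathrm{GL}_s$. There is $B'\in\mathrm{GL}_s$ with $Bf_L=B'f'_L$. Then $(W,B)$ and $(W',B')$ are regular, and they give the same tangent space. Let $\bar T$ be its image in $\mathbb C^s\otimes(\mathbb C[x]/F_L)$.

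Computed at $(W,B)$, each element of $\bar T$ has the form
$$\sum_iB_i\otimes[h_{L,i}^{r-1}u_i],\qquad u_i\in R_D,$$
where $B_i$ is the $i$-th column of $B$. Since (3) is direct, two nonzero classes $[h_{L,i}^{r-1}u_i]$ with different indices are never proportional. Hence every tensor of rank one in $\bar T$ has the form $B_i\otimes g$.

On the other hand, varying the $i$-th row of $W'_L$ gives the elements $B'_i\otimes[(h'_{L,i})^{r-1}u]$ of $\bar T$, with $u\in F_{L-1}(W')$. By (3) for $W'$, this element is nonzero if $u$ is not proportional to $h'_{L,i}$. So each column of $B'$ is proportional to a column of $B$. Thus $B^{-1}B'$ is a monomial matrix, and $f'_L$ agrees with $f_L$ up to order and scalars.

*Step 3.* Let $(W,A)$ be general, and let $(W',A')$ compute the same function. By Steps 1 and 2, we may pass to equivalent weights and assume that $h'_{L,i}=h_{L,i}$ for all $i$. These forms are the $d_L\ge2$ outputs of the truncated network with output matrix $W_L$. By induction, a further equivalence achieves $W'=W$. Then $A'=A$, since the last neurons are linearly independent. ∎

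It remains to construct the spaces $E$. We think of the monomials $y,y^r,y^{r^2},\dots$ as separate variables, corresponding to the digits of an exponent in base $r$. The early layers, which may be narrow, produce these digits. The last layers multiply them together.

**Lemma 3.4.** *Let $d_0=2$ and $r\ge(\rho(\mathbf d)+1)^{20}$. Then all layers are good.*

*Proof.* Fix $\ell$. Put $\rho=\rho(\mathbf d)$ and
$$\beta=\rho+1\ge3,\qquad M=\max(d_\ell,d_{\ell-1}),\qquad K=\log_\beta M .$$
We may assume that condition (a) fails. Then $M>r/2$, so $K\ge19$.

For $1\le k\le\ell$, we refer to layer $\ell-k$ as *level $k$* and write $w_k=d_{\ell-k}$. By (1),
$$M\le\binom{w_k-1+\rho^k}{w_k-1}\le\min\big\{(\rho^k+1)^{w_k-1},\ w_k^{\rho^k}\big\}.$$
Since $\rho^k+1\le\beta^k$, this gives
$$w_k-1\ge K/k\qquad\text{and}\qquad w_k\ge\beta^{K/\rho^k}. \tag{5}$$
In particular, $K\le\ell$, because $w_\ell=2$.

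Let $Q=\lfloor K/3\rfloor\ge 6$ and $\gamma=\beta^4$. Let $t\ge1$ be minimal with $\gamma^{t+1}\ge Q$. If $t\ge2$, then $\gamma^t<Q$. Hence $t+Q-1<2Q\le\ell$. Let $y$ be the top monomial of level $t+Q-1$, and put $y_p=y^{r^p}$.

*Step 1: Producing the digits.* For $1\le n\le Q$, choose $i$ with $2^i\le n<2^{i+1}$, and set
$$S_n=2^{i+1}\mathbb N_0+\{0,\,2^{i+1}-n\},\qquad P_n=\{p\in S_n\mid p<Q-n\}\cup\{Q-n\}.$$
Note that $S_{2^i}=2^i\mathbb N_0$. It follows that $S_n\subseteq S_{n+1}+\{0,1\}$, and so
$$P_Q=\{0\},\qquad P_n\subseteq P_{n+1}+\{0,1\},\qquad P_1=\{0,\dots,Q-1\}.$$
For $m\ge1$, the $m$-th smallest element of $S_n$ is at least $m2^i-n$. It can be less than $Q-n$ only if $m<Q/2^i$. Therefore
$$|P_n|\le\lceil Q/2^i\rceil\le\min\{Q,\lceil2Q/n\rceil\}.$$

We claim that the span of $1$ and the $y_p$ with $p\in P_n$ is reachable at level $k=t+n-1$. This is clear for $n=Q$. In passing from $n+1$ to $n$, each required $y_p$ is either already present or the $r$-th power of a monomial that is present. By Lemma 2.5, we only need $|P_n|\le w_k-1$.

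If $k\ge3(t-1)$, then $n\ge2k/3$. So $2Q/n\le K/k$, and the first inequality of (5) applies. Otherwise, $t\ge2$ and $\rho^k\le\beta^{3t}<Q^{3/4}$. The second inequality of (5) then gives $w_k\ge27^{Q^{1/4}}>Q$. This proves the claim. In particular, $\langle1,y_0,\dots,y_{Q-1}\rangle$ is reachable at level $t$, where $y_{Q-1}$ is the top monomial.

*Step 2: Multiplying the digits.* For $1\le k\le t$, divide $\{0,\dots,Q-2\}$ into *$k$-blocks* according to the value of $\lfloor p/\gamma^{t-k}\rfloor$. There are at most $\gamma^{k+1}$ of them. Let $E_k$ be the span of the products $\prod_{p\in I}y_p$, where $I$ is a possibly empty subset of a $k$-block.

We claim that $E_k$, together with the top monomial, is reachable at level $k$. For $k=t$, this is Step 1. Let $k<t$. A $k$-block is a union of at most $\gamma\le r$ blocks of level $k+1$. So each spanning product of $E_k$ arises by choosing at most one nonconstant spanning product from each of these smaller blocks. These choices form a down-set.

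Put $u=\gamma^{t-k}$. Including the top monomial, Lemma 2.5 requires at most
$$1+\gamma^{k+1}2^u\le\beta^{4k+5+u}$$
neurons. Since $K\ge3Q>3u\gamma^k$, we have $K/\rho^k\ge3u\cdot27^k\ge4k+5+u$. By (5), enough neurons are available.

*Step 3: Counting.* Let $E=E_1$ and $h_0=y_{Q-2}$. As polynomials in $y$, the elements of $E$ have degree at most $1+r+\dots+r^{Q-2}\le r^{Q-1}/2$. The top monomial of level $1$ is $x^D=y_{t+Q-2}$. Hence $E\subseteq R_{D/2}$.

Put $b=\beta^{12}$ and consider the monomials
$$\prod_{p=0}^{Q-3}y_p^{c_p},\qquad0\le c_p<b .$$
There are at most $\gamma^2$ blocks at level $1$. So each of these monomials is a product of at most $\gamma^2(b-1)\le r-1$ elements of $E$, and lies in $E^{r-1}$. Since $b\le r$, they are distinct powers of $y$, of smaller degree than $h_0$. Thus
$$\mu(E,h_0)\ge b^{Q-2}\ge\beta^{4K-36}\ge\beta^{2K}=M^2\ge d_\ell d_{\ell-1},$$
and condition (b) holds. ∎

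**Theorem 3.5.** *Let $\mathbf d$ be any vector of widths at least $2$.*

1. *If $2\le r<\rho(\mathbf d)$, then the network is not finitely identifiable for any $q$.*
2. *If $r\ge(\rho(\mathbf d)+1)^{20}$, then the network is finitely identifiable for all $q\ge1$, and its neurovariety has dimension $e(\mathbf d,q)$. For $q\ge2$, the network is identifiable.*

*Proof.* The first part is Lemma 2.2. For the second, we may assume $d_0=2$ by Lemma 2.3. Then combine Lemma 3.4 with Propositions 3.2 and 3.3. ∎

**Remark 3.6.** Real weights are Zariski dense, and an equivalence between real weights without zero rows uses only real scalars. So the identifiability statements also hold over $\mathbb R$, outside a set of measure zero.

## 4. Bounded expansion and the parameter count

If the widths grow regularly, two blocks of monomials suffice, and the bounds become optimal up to constants.

**Lemma 4.1.** *Let $d_0=2$ and $r\ge8$. Let $a,b\ge1$ and $0\le g<J\le\ell-1$ be integers such that $a\le r^g$, $\;2b\le r^{J-g}$ and*
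$$d_{\ell-1-j}\ge2+\lceil a/r^j\rceil+\lceil b/r^j\rceil\qquad\text{for }0\le j<J. \tag{6}$$
*If $d_\ell d_{\ell-1}\le(r-2)ab$, then layer $\ell$ is good.*

*Proof.* Let $y$ be the top monomial of layer $\ell-1-J$, and let $z=y^{r^g}$. For $0\le j\le J$, put $a_j=\lceil a/r^j\rceil$. Put $b_j=\lceil b/r^j\rceil$ if $j\le J-g$, and $b_j=0$ otherwise. Let
$$E_j=\langle1,y,\dots,y^{a_j},\ z,\dots,z^{b_j}\rangle .$$
We show by descending induction that $E_j+\langle y^{r^{J-j}}\rangle$ is $(\ell-1-j)$-reachable. For $j=J$, this space is $\langle1,y\rangle$.

Let $j<J$ and $0\le i\le a_j$. Write $i=ua_{j+1}+v$ with $0\le v<a_{j+1}$. Then $y^i=(y^{a_{j+1}})^u\,y^v$, where the last factor is omitted if $v=0$. These factorizations have at most $r$ factors, because $a_j\le ra_{j+1}$, and they form a down-set. The powers of $z$ are treated in the same way if $j<J-g$. For $j=J-g$, we have $b_j=1$, and $z$ is the top monomial. So Lemma 2.5 requires at most $2+a_j+b_j$ neurons, which (6) provides.

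Take $E=E_0$ and $h_0=z^b$. The degrees in $E$ are at most $\deg h_0\le D/2$, where $D=r^{\ell-1}$. The $ab$ monomials $y^iz^{i'}$ with $0\le i<a$ and $0\le i'<b$ are distinct, have smaller degree than $h_0$, and lie in $E^j$ for all $j\ge2$. Hence $\mu(E,h_0)\ge(r-2)ab$. ∎

**Theorem 4.2.** *Let $\kappa\ge2$ be an integer with $d_\ell\le\kappa d_{\ell-1}$ for $1\le\ell\le L$. If $r\ge26\kappa^2$, then the network is finitely identifiable for all $q\ge1$ and identifiable for all $q\ge2$.*

*Proof.* The layers added in Lemma 2.3 respect the hypothesis, so we may assume $d_0=2$. By Propositions 3.2 and 3.3, it suffices to show that each layer $\ell$ is good. Put $d=d_{\ell-1}$. If $d\le14$, then $2d_\ell\le28\kappa\le r$, and condition (a) holds.

Let $d\ge15$. Put $b=\lfloor d/4\rfloor\ge d/5$ and $a=\lceil b/\kappa\rceil$. Define $J\ge1$ by $\kappa^{J-1}<b\le\kappa^J$, and let $g=\lfloor J/2\rfloor$. From $d\le2\kappa^{\ell-1}$, we get $J\le\ell-1$. Also,
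$$a\le\kappa^{J-1}\le\kappa^{2g}\le r^g\qquad\text{and}\qquad2b\le2\kappa^J\le r^{J-g}.$$

For $0\le j<J$, put $u=b/\kappa^j>1$. Then $\lceil b/r^j\rceil\le u$. This is an equality for $j=0$, and it follows from $\lceil u/2\rceil\le u$ for $j\ge1$. So the right-hand side of (6) is at most $4u\le d/\kappa^j\le d_{\ell-1-j}$. Finally,
$$(r-2)ab\ge25\kappa^2\cdot\frac{d^2}{25\kappa}=\kappa d^2\ge d_\ell d .$$
Lemma 4.1 applies. ∎

**Remark 4.3.** The quadratic dependence on $\kappa$ is necessary. For $d_\ell=2\kappa^\ell$, we have $e(\mathbf d,q)\ge d_Ld_{L-1}=4\kappa^{2L-1}$, while the ambient space has dimension $q(r^L+1)$. Hence $\tau(\mathbf d,q)\ge\kappa^2$ for fixed $q$ and large $L$.

The same widths have $\rho(\mathbf d)\le2\kappa$, because there are at least $(d-1)s+1\ge ds/2$ monomials of degree $s$ in $d\ge2$ variables. So the exponent $20$ in Theorem 3.5 cannot be replaced by a number smaller than $2$.

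**Theorem 4.4.** *Let $r\ge121$ and $L\ge3$. Put $d_0=2$, $d_1=4$ and $d_\ell=\lfloor r^{(\ell-1)/2}\rfloor$ for $2\le\ell\le L$. This network is finitely identifiable for all $q\ge1$ and identifiable for all $q\ge2$. Its neurovariety has dimension at least $\frac14r^{L-3/2}$, in an ambient space of dimension $q(r^L+1)$.*

*Proof.* Layers $1$ and $2$ satisfy condition (a). Let $\ell\ge3$ and $d=d_{\ell-1}\ge11$. Put
$$a=b=\lfloor d/2\rfloor-1\ge(d+1)/3,\qquad J=\ell-1,\qquad g=\lfloor J/2\rfloor .$$
Then $2a\le d\le r^{(\ell-2)/2}\le r^g\le r^{J-g}$.

Condition (6) is clear for $j=0$. For $1\le j<J$, put $u=a/r^j$. If $u\le1$, then (6) only asks for width $4$. Otherwise, its right-hand side is an integer which is at most
$$6u\le3r^{(\ell-2)/2-j}\le r^{(\ell-2-j)/2},$$
so (6) holds again. Finally,
$$d_\ell d\le\sqrt r\,(d+1)^2\le9\sqrt r\,a^2\le(r-2)ab .$$
By Lemma 4.1, all layers are good. The dimension is $e(\mathbf d,q)\ge d_Ld_{L-1}\ge\frac14r^{L-3/2}$. ∎

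## 5. Conclusions

### 5.1. Outlook: The optimal exponent

The best exponent in Theorem 3.5 lies between $2$ and $20$, and we have not determined it. In view of Theorem 4.2, it is natural to ask whether $\tau(\mathbf d,q)=\mathcal O(\rho(\mathbf d)^2)$ for all architectures. Any improved construction of reachable spaces can be inserted directly into Definition 3.1.

### 5.2. Outlook: Small degrees and a single output

Our theorems do not cover quadratic or cubic activations. For $q=1$, they give finitely many equivalence classes, but not uniqueness. The second output is used only in Step 1 of Proposition 3.3. For uniqueness with a single output, it would therefore suffice to recover the span of the last hidden layer from the computed function.
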